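\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Zmod}[1]{\overline{\Z/{#1}\Z}}
\newcommand{\dR}{\mathrm{dR}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
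\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\unr}{unr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}

\begin{document}

\title[Changing the level at $p$ modulo prime powers]{On raising and lowering the level at $p$\\ modulo prime powers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a newform of level $N$ prime to $p$ is congruent, modulo any given power of $p$, to a newform of level $Np$ that is Steinberg at $p$, to a newform of level $Np^2$ that is supercuspidal at $p$, and indeed to a newform of any prescribed tame type at $p$. There is no condition on $p$, on $a_p$, or on the residual representation, and no auxiliary prime enters the level. The weight is allowed to change. In particular, Serre's comparison of modular and quaternionic eigenvalues mod $p$ holds mod $p^m$ for strong eigenforms.

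We also prove a local theorem in any dimension $n$ over any $p$-adic field. Whether a Galois representation mod $p^m$ has a de Rham lift of a given type depends only on the restriction of the type to wild inertia, provided that this restriction is a sum of characters. The proviso is automatic if $p>n$.

The lifts are built from hypergeometric differential equations, which we glue to vector bundles on the Fargues--Fontaine curve.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$, a positive integer $N$ prime to $p$, and embeddings of $\Qbar$ into $\C$ and $\Qbar_p$. Let $v_p$ be the valuation of $\Qbar_p$ with $v_p(p)=1$. As in \cite{ckw}, a congruence mod $p^m$ means an equality in the ring
$$
\Zmod{p^m}=\Zbar_p/\{x : v_p(x)>m-1\}.
$$
For a newform $f$ with Fourier coefficients $a_n(f)$ we write $\rho_{f,p}$ for its $p$-adic Galois representation, normalized to have trace $a_\ell(f)$ at an arithmetic Frobenius element.

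Chen, Kiming and Wiese \cite{ckw} distinguish three kinds of eigenform mod $p^m$. The \emph{strong} ones are the reductions of eigenforms of characteristic $0$. The \emph{weak} ones satisfy the eigenvalue equations only mod $p^m$, and the \emph{dc-weak} ones may in addition mix several weights. For $p\ge5$ they remove all powers of $p$ from the level in the dc-weak sense. They also ask whether this can be done in the strong sense, and find that a nebentypus of order divisible by $p$ is an obstruction. Their question is one half of the following.

\begin{question}
Which kinds of ramification at $p$ occur among the eigenforms, or among the de Rham representations, that have a given reduction mod $p^m$?
\end{question}

For $m=1$ such problems are treated by the modular representation theory of $\GL_2(\F_p)$ together with the Deligne--Serre lifting lemma; see for instance \cite{khare}. For $m>1$ the lifting lemma fails, and an eigenform of characteristic $0$ has to be produced by other means. We measure ramification at $p$ in the usual way.

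\begin{dfn}\label{dfn:type}
Let $K/\Q_p$ be finite, with Galois, inertia and wild inertia groups $G_K\supset I_K\supset P_K$.
\begin{itemize}
\item A \emph{type} is the isomorphism class $\ft$ of a pair $(\tau,\cN)$, where $\tau$ is the restriction to $I_K$ of a Weil--Deligne representation of $K$ over $\Qbar_p$ and $\cN$ is its monodromy operator.
\item The \emph{wild part} of $\ft$ is $\tau|_{P_K}$. We call $\ft$ \emph{tame} if its wild part is trivial.
\item The type of a de Rham representation is that of its Weil--Deligne representation. The type of a newform $f$ is that of $\rho_{f,p}|_{G_{\Q_p}}$.
\end{itemize}
\end{dfn}

By \cite{saito}, the newforms of tame type are those whose local component at $p$ is a tame principal series, a tame twist of the Steinberg representation, or a supercuspidal representation of depth zero. Our first result says that all of these occur.

\begin{thm}\label{thm:global}
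Let $f$ be a newform of level $N$ or $Np$, let $\ft$ be any tame type of dimension $2$ for $\Q_p$, and let $m\ge1$. Then there is a newform $g$ of type $\ft$, whose level has prime-to-$p$ part $N$, such that
$$
a_n(g)\equiv a_n(f)\pmod{p^m}\qquad\text{for all $n$ prime to $Np$.}
$$
\end{thm}

The prime $p$ may be $2$ or $3$, and the residual representation may be reducible. To raise the level at a prime $\ell\ne p$ one needs a congruence for $a_\ell(f)$ \cite{ribet}. At $p$ no such condition appears, however large $m$ is. We single out the following case.

\begin{cor}\label{cor:serre}
For every $m$, the newforms of level $N$ and the newforms of level $Np$ on $\Gamma_1(N)\cap\Gamma_0(p)$, taken over all weights, give the same systems of eigenvalues mod $p^m$ away from $Np$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:global} with $\tau$ trivial, once with $\cN\ne0$ and once with $\cN=0$.
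\end{proof}

The forms of the second kind transfer to the quaternion algebra ramified at $p$ and $\infty$, with maximal level at $p$. So Corollary~\ref{cor:serre} extends Serre's comparison of modular and quaternionic eigenvalues mod $p$ \cite{serre} to strong eigenforms mod $p^m$. Howe \cite{howe} proved that the two completed Hecke algebras are isomorphic, and Emerton and Pa\v{s}k\=unas \cite{ep} proved Zariski density theorems for supercuspidal points. These results are of the dc-weak kind: they approximate $f$ by a linear combination of many eigenforms, whereas we approximate it by one.

Approximation in the downward direction is better known. Coleman families \cite{coleman} take a newform of level $Np$ to level $N$. Coleman and Stein \cite{cs} approximate Teichm\"uller twists of forms of finite slope by forms of finite slope, and they exhibit an eigenform that has no such approximation. Chitrao, Ghate and Yasuda \cite{cgy} write two-dimensional semistable representations of $G_{\Q_p}$ as limits of crystalline ones. Our second result goes in both directions and in every dimension.

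\begin{thm}\label{thm:local}
Let $K/\Q_p$ be finite and let $\ft,\ft'$ be types of dimension $n$ with the same wild part. Assume that this wild part is a sum of characters, as it always is when $p>n$. Then a representation
$$
G_K\longrightarrow\GL_n(\Zmod{p^m})
$$
has a de Rham lift of type $\ft$ if and only if it has a de Rham lift of type $\ft'$.
\end{thm}

For example, every crystalline representation is congruent mod $p^m$ to a semistable representation with maximally unipotent monodromy, and also to a potentially crystalline representation whose Weil--Deligne representation is irreducible. The Hodge--Tate weights change, but regular weights can be kept regular.

These theorems do not answer the Question completely. We do not prove that the wild parts must agree, and we do not treat non-abelian wild parts. Theorem~\ref{thm:global} does not allow $f$ itself to be supercuspidal or wild, and it gives no bound for the weight of $g$.

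The main construction is the following. The Fargues--Fontaine curve is an annulus whose two ends are glued by Frobenius. On the annulus we put a hypergeometric equation with singularities at $0$, $1$ and $\infty$, where $1$ is the point that carries Hodge theory. The exponents at $0$, taken modulo $\Z$, are the type, and the exponent at $1$ is a Hodge--Tate weight. Multiplying all exponents by a suitable large power of $p$ keeps the type, while the equation tends $p$-adically to the trivial one. Only the gluing matrix survives in the limit, and it can be a general crystalline Frobenius.

Section~\ref{sec:bundles} collects what we need about equivariant bundles and their deformations. Section~\ref{sec:hyper} constructs the hypergeometric bundles. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local} and Theorem~\ref{thm:global} in Section~\ref{sec:global}. Section~\ref{sec:remarks} comments on the hypotheses and gives an example.

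\section{Equivariant bundles and their deformations}\label{sec:bundles}

This section consists of known results and of a standard deformation argument. The coefficient field $L$ is a finite extension of $K$ containing the conjugates of $K$, and we enlarge it freely. Points of rigid spaces are $\Qbar_p$-points, and `close' refers to the $p$-adic topology. The cyclotomic character has Hodge--Tate weight $1$.

\subsection{Bundles}

Let $\pi$ be a uniformizer of $K$, let $q$ be the order of the residue field, and let $C$ be the completed algebraic closure of $K$. Let $\pi^\flat\in C^\flat$ be given by a system of $p$-power roots of $\pi$. In $W_{\OO_K}(\OO_{C^\flat})[1/\pi]$ put $z=[\pi^\flat]/\pi$. The $q$-Frobenius $\varphi$ and the elements $g\in G_K$ act by
$$
\varphi(z)=\pi^{q-1}z^q,\qquad g(z)=\eta_gz,\qquad \eta_g=[\varepsilon]^{c(g)},
$$
where $\varepsilon$ is a system of $p$-power roots of unity and $c(g)\in\Z_p$. We write $t=\log[\varepsilon]$.

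Choose $r_0<1<r_1$ in $|\pi|^\Q$ with $r_0=|\pi|^{q-1}r_1^q$. Let $B$ be the Fargues--Fontaine ring of the annulus $r_0\le|z|\le r_1$, and let $B_0,B_1$ be the rings of its two boundary circles \cite{ff}. The map $B\to B_0\times B_1$ is isometric (the maximum principle), and $\varphi:B_0\to B_1$ is an isometric isomorphism. We have $B/(z-1)=C$, and the $(z-1)$-adic completion of $B$ is $B_\dR^+$.

For an affinoid $L$-algebra $A$, a \emph{bundle} over $A$ is a finite projective $B\widehat\otimes_KA$-module $M$ with a continuous semilinear action of $G_K$ and an equivariant $\varphi$-semilinear bijection $M\otimes_BB_0\to M\otimes_BB_1$. If $M$ has a basis, written as a column $\mathbf m$, these data are matrices with $g\mathbf m=U_g\mathbf m$ and $\varphi\mathbf m=\Phi\mathbf m$, subject to
\begin{equation}\label{eq:axioms}
U_{gh}=g(U_h)U_g,\qquad g(\Phi)U_g=\varphi(U_g)\Phi .
\end{equation}
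Bundles are the same as $G_K$-equivariant vector bundles on the Fargues--Fontaine curve with coefficients in $A$, and as $(\varphi,\Gamma_K)$-modules over the Robba ring with coefficients in $A$. The equivalences respect cohomology; see \cite{kp} and \cite[\S5.1]{egh}. We use the following facts.

\begin{enumerate}[(F1)]
\item Galois representations form a full subcategory of bundles. If one fibre of a bundle is a Galois representation, then the bundle is a family of Galois representations on an affinoid neighbourhood of that point \cite[Theorem 0.2]{kl}.
\item The cohomology of a bundle is computed by a perfect complex in degrees $0,1,2$ that commutes with base change. Over $L$, Tate duality and the Euler characteristic formula hold \cite{kpx}.
\item De Rham bundles correspond to filtered $(\varphi,\cN,G_K)$-modules, or equivalently to Weil--Deligne representations with a Hodge filtration, with no admissibility condition \cite{berger}. For fixed weights and a fixed finite Galois extension $K'/K$, this identifies the stack of filtered $(\varphi,\cN,\Gal(K'/K))$-modules with a closed substack of the stack of bundles \cite[Theorem 5.2.4]{egh}.
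\end{enumerate}

For a Weil--Deligne representation $\Delta$ we let $\cE(\Delta)$ be the corresponding de Rham bundle with all weights $0$.

\subsection{The Sen operator and change of weights}\label{sec:sen}

Let $\cE$ be a bundle of rank $n$ over an affinoid $S$, with fibre $\cE(\Delta)$ at a point $s_0$. Fix $w\ge1$ and consider the module $D=D^+_{\mathrm{dif}}(\cE)/t^w$ at a sufficiently high layer $K_l$ of the cyclotomic tower. It is finite projective over $\OO(S)$. Its fibre at $s_0$ is $W_0\otimes_KK_l[t]/t^w$ with $W_0=D_\dR(\cE(\Delta))$, and $W_0$ is the generalized eigenspace of the trivial character of $\Gamma_K$.

The local ring at $s_0$ is henselian. After shrinking $S$, the space $W_0$ therefore lifts to a $\Gamma_K$-stable direct summand $W\subset D$, free of rank $n$ over $K\otimes_{\Q_p}\OO(S)$, with $D=W\otimes_KK_l[t]/t^w$. Shrinking again, $\Gamma_K$ acts on $W$ through the exponential of the Sen operator $\Theta$. We write $W=\bigoplus_\sigma W_\sigma$ and $\Theta=(\Theta_\sigma)$, where $\sigma$ runs through the embeddings $K\to L$, and we identify $W$ with $W_0\otimes_L\OO(S)$.

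Let $\rho$ be a de Rham representation with Weil--Deligne representation $\Delta$. Let $F_\rho$ be its Hodge filtration on $W_0$, and take $w$ larger than the differences of its weights. Let $\widetilde S$ be the reduced space of pairs $(s,F)$, where $F$ is a filtration with the same jumps as $F_\rho$ that is stable under $\Theta(s)$. The lattice generated by $\sum_it^{-i}F^i$ is $\Gamma_K$-stable. Modifying $\cE$ along it gives a bundle $\cE[F]$ over $\widetilde S$, whose fibre at $(s_0,F_\rho)$ is $\rho$. This is the change of weights of Ding and Wu \cite[\S3]{wu}. By (F1) we obtain:

\begin{lem}\label{lem:change}
A neighbourhood of $(s_0,F_\rho)$ in $\widetilde S$ carries a family of Galois representations $\rho_{s,F}$ passing through $\rho$. If $\cE_s$ is de Rham, then $\rho_{s,F}$ is de Rham with the same Weil--Deligne representation as $\cE_s$. Its weights are the eigenvalues of $\Theta(s)-i$ on the spaces $F^i/F^{i+1}$. \qed
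\end{lem}

\subsection{A universal family}

Let $M$ be the module underlying $\cE(\Delta)$. Put $E=\End(M)$ and $E_1=E\otimes_BB_1$. The cohomology of $\End\cE(\Delta)$ is computed by the Banach complex
$$
C^i=C^i_{\mathrm{cont}}(G_K,E)\oplus C^{i-1}_{\mathrm{cont}}(G_K,E_1),
$$
the mapping fibre of $\varphi-1$. With the cup product it is a differential graded algebra. For small $c=(a,b)\in C^1$, the operators $(1+a_g)g$ and $(1+b)\varphi$ define a bundle structure on $M$ exactly when $dc+c^2=0$. The next lemma is proved by Kuranishi's method; compare \cite[Theorem 5.1.20]{egh}.

\begin{lem}\label{lem:versal}
Put $\delta=\dim\End(\Delta)$. There is a bundle $\cE$ over a polydisc $S$ of dimension $n^2[K:\Q_p]+\delta$, with fibre $\cE(\Delta)$ at $0$, that has the following properties.
\begin{enumerate}[(a)]
\item There are analytic maps $c\mapsto s(c)\in S$ and $c\mapsto\gamma(c)\in E^\times$ on a ball around $0$ in $C^1$, with $s(0)=0$ and $\gamma(0)=1$, such that $\gamma(c)$ identifies the bundle defined by $c$ with $\cE_{s(c)}$ whenever $dc+c^2=0$. This also holds with affinoid coefficients.
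\item At every point $s$ we have $H^2(\End\cE_s)=0$, and $S$ is formally smooth over the deformation functor of $\cE_s$.
\item If $\dim\Ext^1(\Delta,\Delta)=\delta$, then the entries of the $\Theta_\sigma$ and $\delta$ further functions $y_1,\dots,y_\delta$ are coordinates at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H^2(C^\bullet)$ is dual to $\Hom(\cE(\Delta),\cE(\Delta)(1))$, which vanishes because morphisms respect the Hodge filtration. So $H^1(C^\bullet)$ has the stated dimension.

A Banach complex over $L$ with finite-dimensional cohomology splits. Choose a continuous homotopy $h$ with $dh+hd=1-\Pi$ and $h^2=h\Pi=\Pi h=0$, where $\Pi$ projects onto representatives of the cohomology. For $s$ in a small polydisc $S\subset\Pi C^1$, the equation $c=s-h(c^2)$ has a unique small solution, analytic in $s$. As $\Pi C^2=0$, the element $x=dc+c^2$ satisfies $x=h(xc-cx)$, and so $x=0$. This defines $\cE$, and the tangent space of $S$ at $0$ is $H^1(C^\bullet)$.

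(a) Conjugation by $1+\beta\in E^\times$ changes $c$ into $c'=c-d\beta+(\text{higher terms})$, and $hd$ is the identity on $hC^1$. By the implicit function theorem there is a unique small $\beta\in hC^1$ with $hc'=0$, and it is analytic in $c$. If $dc+c^2=0$, then $c'=\Pi c'+hdc'=\Pi c'-h(c'^2)$. Take $\gamma(c)=1+\beta$ and $s(c)=\Pi c'$.

(b) The vanishing holds near $0$ by (F2). Let $A\to A'$ be a surjection of local Artinian algebras. Suppose given an $A'$-point of $S$ and a lift of its bundle to $A$. The underlying projective module lifts uniquely, so the lift is given by an element of $C^1\otimes A$ lifting the given element of $C^1\otimes A'$. Applying (a) to it gives the required $A$-point.

(c) A self-extension of $\cE(\Delta)$ with Sen operator $0$ is de Rham with weights $0$, so it comes from a self-extension of $\Delta$. Hence the differential of $\Theta$ at $0$ has a kernel of dimension at most $\delta$, and it is surjective by a dimension count.
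\end{proof}

Nearby idempotents in a Banach algebra are conjugate. So any bundle over an affinoid that has $\cE(\Delta)$ as a fibre has constant underlying module near that point, and by (a) it is there a pull-back of $\cE$.

\section{Hypergeometric bundles}\label{sec:hyper}

Call a tame type \emph{regular} if $\cN$ has a single Jordan block on each isotypic component of $\tau$. In this section we fix a regular tame type $\ft$ of dimension $n$. For $e$ prime to $p$, let $\omega_e$ be the character $g\mapsto g(\pi^{1/e})/\pi^{1/e}$ of $I_K$. For a suitable $e$ we can write
$$
\tau\cong\bigoplus_{i=1}^n\omega_e^{-eb_i},\qquad b_i\in\tfrac1e\Z,\quad 2\le b_i<3 .
$$
As $\tau$ extends to the Weil group, multiplication by $q$ permutes the $b_i$ modulo $\Z$. We may therefore list the numbers $qb_1,\dots,qb_n$ as $a_1,\dots,a_n$ in such a way that each $a_i-b_i$ is an integer. These integers are positive because $a_i\ge4$.

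\subsection{The differential equation}

Let $V$ be the space of polynomials in $x$ over $L$ of degree less than $n$. Put $Q_0=\prod(x-b_i)$ and $Q_\infty=\prod(x-a_i)$. Let $A_0$ and $A_\infty$ be the endomorphisms of $V$ given by multiplication by $x$ modulo $Q_0$ and modulo $Q_\infty$. Then $A_1=A_\infty-A_0$ has rank one. Its image is spanned by $v=Q_0-Q_\infty$, and its trace is the positive integer $\kappa=\sum(a_i-b_i)$.

Let $\nu$ run through the powers of $p$ that are $\equiv1\pmod e$. Thus $\nu$ tends to $\infty$ as a real number and to $0$ as a $p$-adic number. We consider the system
\begin{equation}\label{eq:ode}
(1-z)\,z\frac{dY}{dz}=\nu\,(A_0-zA_\infty)\,Y ,
\end{equation}
a form of the generalized hypergeometric equation (cf.\ \cite{bh}). No two eigenvalues of $\nu A_0$, and no two of $\nu A_\infty$, differ by a non-zero integer. So there are unique formal fundamental matrices $G_0(z)z^{\nu A_0}$ and $G_\infty(z)z^{\nu A_\infty}$, where $G_0$ and $G_\infty$ are power series with constant term $1$ in $z$ and in $z^{-1}$ respectively.

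\begin{lem}\label{lem:poly}
The matrix $G_0$ is a polynomial in $z$, with determinant $(1-z)^{\nu\kappa}$.
\end{lem}

\begin{proof}
The determinant is found by taking the trace in \eqref{eq:ode}. For the first assertion, rescaling $x$ replaces $(\nu,a_i,b_i)$ by $(1,\nu a_i,\nu b_i)$. So we may take $\nu=1$, provided that we use only that $a_i-b_i\in\Z_{>0}$ and that no $b_i-b_j$ is a non-zero integer. The rational function
$$
\Lambda(c)=\prod_{i=1}^n\ \prod_{l=0}^{a_i-b_i-1}(c-b_i-l)^{-1}
$$
satisfies $\Lambda(c)Q_0(c)=\Lambda(c-1)Q_\infty(c)$. Hence
$$
y(c)=\frac{\Lambda(c)Q_0(x)-\Lambda(c-1)Q_\infty(x)}{x-c}
$$
is a rational function of $c$ with values in $V$. Reducing modulo $Q_0$ and $Q_\infty$ gives
$$
(c-A_0)\,y(c)=-\Lambda(c-1)\,v=(c-1-A_\infty)\,y(c-1).
$$
This is the recursion that \eqref{eq:ode} imposes on the coefficients of the powers $z^c$. So for a root $b$ of $Q_0$ of multiplicity $r$, the finite sum
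$$
\sum_{c_0\in b+\Z}\operatorname{Res}_{c=c_0}\ y(c)z^c\ \in\ z^bV[z,\log z]
$$
is a solution. The function $y$ has a pole of order $r$ at $b$, since its coefficient of $x^{n-1}$ is $\Lambda(c)-\Lambda(c-1)$. Differentiating the solution with respect to the variable $\log z$ therefore yields $r$ independent solutions. Letting $b$ vary, we get a basis of solutions that are finite sums. It follows that $G_0$ has only finitely many terms.
\end{proof}

\begin{lem}\label{lem:conv}
As $\nu$ grows, $G_0$ tends to $1$ uniformly on $|z|\le r_0$, and $G_\infty$ converges and tends to $1$ uniformly on $|z|\ge r_1$.
\end{lem}

\begin{proof}
Write $G_0=\sum f_lz^l$. Equation \eqref{eq:ode} says that
$$
f_l=-(l/\nu-\ad A_0)^{-1}\bigl(A_1(f_0+\dots+f_{l-1})\bigr).
$$
Let $c_l$ be the norm of the operator $X\mapsto(l/\nu-\ad A_0)^{-1}(A_1X)$. Then $\|f_l\|\le c_l\prod_{0<i<l}\max(1,c_i)$. For fixed $l\ge1$ we have $c_l\to0$, and so $f_l\to0$.

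There is a power $R$ of $p$, independent of $\nu$, such that $c_i\le1$ unless $\lambda=Ri/\nu$ is an integer. In that case Cramer's rule gives
$$
c_i\le C_0\prod_{j,j'}|\lambda-R(b_j-b_{j'})|^{-1}
$$
with $C_0$ independent of $\nu$. Each $\beta=R(b_j-b_{j'})$ lies in $\Z_{(p)}$ and is not a positive integer. Counting multiples of the powers of $p$ shows that $\sum_{\lambda=1}^Xv_p(\lambda-\beta)=O(X)$. Hence $\|f_l\|\le C_1^{\,l/\nu}$ for all $l$, with $C_1$ independent of $l$ and $\nu$. As $C_1^{1/\nu}\to1$ and $r_0<1$, this proves the claim for $G_0$. The substitution $z\mapsto z^{-1}$ replaces $(A_0,A_\infty)$ by $(-A_\infty,-A_0)$, and the same argument applies to $G_\infty$.
\end{proof}

\subsection{Gluing}

For a unit $u$ of $L[x]/(Q_0)$, define $\phi_u\in\GL(V)$ by
$$
\phi_u(f)=u(x)f(qx)\bmod Q_0 .
$$
Since $Q_\infty(qx)=q^nQ_0(x)$, we have
\begin{equation}\label{eq:glue}
\phi_uA_\infty=qA_0\phi_u .
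\end{equation}

\begin{lem}\label{lem:dominant}
The map sending $u$ to the characteristic polynomial of $\phi_u$ is \'etale at $u=1$. In particular, it is dominant.
\end{lem}

\begin{proof}
In the basis $1,x,\dots,x^{n-1}$, the matrix $\phi_1$ is diagonal with the distinct entries $q^i$. The logarithmic derivative of the $i$-th eigenvalue in the direction $x^j$ is the coefficient of $x^i$ in $x^{i+j}\bmod Q_0$. This is $1$ for $j=0$, and $0$ for $0<j<n-i$. For $j=n-i$ it is minus the coefficient of $x^i$ in $Q_0$, which is non-zero because the $b_i$ are positive real numbers. With its columns in the order $j=0,n-1,\dots,1$, the Jacobian matrix is thus triangular and invertible.
\end{proof}

We now define bundles on the module of row vectors $V^*\otimes_KB$. Let $\cE_{\infty,u}$ be the one with $U_g=1$ and $\Phi=\phi_u$. It is crystalline with weights $0$ and linearized Frobenius $\phi_u$. In the next proposition the Galois action is parallel transport for \eqref{eq:ode}, as it is for the connections in Kisin's work \cite{kisin}.

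\begin{prop}\label{prop:hyper}
For large $\nu$ the matrices
$$
U_g=G_0(gz)\,\eta_g^{\nu A_0}\,G_0(z)^{-1},\qquad \Phi=G_0(\varphi z)\,\phi_u\,G_\infty(z)^{-1}
$$
define a bundle $\cE_{\nu,u}$, analytic in $u$, with the following properties.
\begin{enumerate}[(a)]
\item As $\nu$ grows, $U_g\to1$ and $\Phi\to\phi_u$, uniformly for $g\in G_K$ and bounded $u$.
\item The bundle $\cE_{\nu,u}$ is de Rham of type $\ft$.
\item Of its $n[K:\Q_p]$ Hodge--Tate weights, one is $\nu\kappa$ and the others are $0$. In the fibre $V^*\otimes_KC$ at $z=1$, the kernel of the Sen operator is $v^\perp\otimes_KC$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $\eta_g^X$ means $\exp(c(g)tX)$. It converges in $B$ for small matrices $X$, and it agrees with the usual power when $X\in\Z_p$ is small. By Lemma~\ref{lem:poly}, $U_g$ is a cocycle with entries in $B[1/(z-1)]\otimes_KL$. We first show that it has no pole.

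Put $Y=G_0(z)z^{\nu A_0}$, now regarded as a matrix over $L[[z-1]]$. Over $B_\dR\otimes_KL$ we have $U_g=Y(gz)Y(z)^{-1}$. If a solution of \eqref{eq:ode} vanishes to order exactly $l$ at $z=1$, its leading coefficient is an eigenvector of $\nu A_1$ with eigenvalue $l$. The columns of $Y$ give $n$ independent solutions, so all eigenvectors occur in this way. Hence $Y=P(z)(z-1)^{\nu A_1}Y_0$, with $P$ a power series in $z-1$, $P(1)=1$, and $Y_0$ constant. Thus
\begin{equation}\label{eq:fibre}
U_g=P(gz)\Bigl(\frac{gz-1}{z-1}\Bigr)^{\nu A_1}P(z)^{-1}.
\end{equation}
The fraction is a unit of $B_\dR^+$, and so $U_g\in\GL_n(B\otimes_KL)$.

Next put $T=G_\infty^{-1}G_0=\sum T_lz^l$. Equation \eqref{eq:ode} gives
\begin{equation}\label{eq:T}
\nu A_\infty T_l=T_l(\nu A_0+l).
\end{equation}
So $T$ is a Laurent polynomial, and each $l$ occurring in it has the form $\nu(a_i-b_j)$ and is $p$-adically small. It follows that $T(gz)\eta_g^{\nu A_0}=\eta_g^{\nu A_\infty}T(z)$. Over $B_1$ we therefore have
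\begin{equation}\label{eq:outer}
U_g=G_\infty(gz)\,\eta_g^{\nu A_\infty}\,G_\infty(z)^{-1}.
\end{equation}
Since $\varphi(\eta_g)=\eta_g^q$, the second relation in \eqref{eq:axioms} follows from \eqref{eq:glue} and \eqref{eq:outer}. The cocycle is continuous over $B_0$ and over $B_1$, hence over $B$.

(a) By Lemma~\ref{lem:conv}, $\Phi\to\phi_u$, and $U_g\to1$ over $B_0$. By the same lemma and \eqref{eq:outer}, $U_g\to1$ over $B_1$. Now use the maximum principle.

(b) Choose an $e$-th root of $\pi^\flat$ and adjoin $\log[\pi^\flat]$ to $B$, so that the matrix $[\pi^\flat]^{\nu A_0}$ makes sense. Away from $z=1$ we then have the basis
$$
\mathbf d=[\pi^\flat]^{-\nu A_0}G_0(z)^{-1}\mathbf m .
$$
By \eqref{eq:glue} and \eqref{eq:T} we have $\varphi\mathbf d=\phi_uT(\pi^{-1})\mathbf d$, and this matrix is constant. The basis $\mathbf d$ is fixed by the Galois group of $K(\mu_e,\pi^{1/e})$. On its part belonging to the eigenvalue $b_i$ of $A_0$, inertia acts through $\omega_e^{-e\nu b_i}=\omega_e^{-eb_i}$. The derivation with respect to $\log[\pi^\flat]$ acts on $\mathbf d$ by the nilpotent part of $-\nu A_0$, which has one Jordan block for each eigenvalue. So $\mathbf d$ spans a $(\varphi,\cN,G_K)$-module of type $\ft$. If $\Delta$ is its Weil--Deligne representation, then $\cE_{\nu,u}$ is a modification of $\cE(\Delta)$ at $z=1$. This proves (b).

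(c) The point $z=1$ belongs to the given embedding $K\subset L$, so the weights at all other embeddings are $0$. The cocycle $(gz-1)/(z-1)$ modulo $z-1$ defines $C(1)$. The remaining assertions can now be read off from \eqref{eq:fibre}.
\end{proof}

\section{Changing the type of a local representation}\label{sec:local}

Write $\ft\to\ft'$ if every de Rham representation $G_K\to\GL_n(\Qbar_p)$ of type $\ft$ is a uniform limit of de Rham representations of type $\ft'$. This relation is transitive. A representation close enough to one with values in $\GL_n(\Zbar_p)$ also has such values, and has the same reduction mod $p^m$. It has distinct weights if the limit does, by continuity of the Sen polynomial. So we have to prove $\ft\to\ft'$ for types as in Theorem~\ref{thm:local}.

To use Lemma~\ref{lem:change} we need approximations to $\cE(\Delta)$ whose Sen operators preserve a filtration close to a prescribed one. We show first that this can be arranged when the Sen operators have rank one.

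\subsection{Matrices of rank one and flags}

Let $\|X\|$ be the largest absolute value of an entry of the matrix $X$.

\begin{lem}\label{lem:flags}
Let $Z$ be a non-empty reduced closed analytic subspace, of pure dimension $n-1$, of a closed ball around $0$ in the space of $n\times n$ matrices. Suppose that all points of $Z$ have rank one, and let $R$ be the minimum of $\|X\|$ on $Z$. Then there is a dense open subset of the flag variety over $\Fbar_p$ such that every complete flag of $\Qbar_p^n$ reducing into it is preserved by some $X\in Z$ with $\|X\|=R$.
\end{lem}

\begin{proof}
We may assume $n\ge2$. The minimum exists and is positive because the entries of $X$ have no common zero on the affinoid $Z$. Rescale so that $R=1$, and intersect $Z$ with the unit ball. Let $\mathcal A$ be the image of $\OO_L\langle X_{ij}\rangle$ in $\OO(Z)$. It is flat over $\OO_L$. Its geometric special fibre $\overline Z$ is a closed subscheme of the space of matrices, of pure dimension $n-1$.

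Every closed point of $\overline Z$ lifts to $Z$, so $0\notin\overline Z$. Being closed, $\overline Z$ meets each line through $0$ in a finite set. The map
$$
\overline Z\longrightarrow\PP^{n-1}\times\check\PP^{n-1},\qquad X\longmapsto(\operatorname{im}X,\ker X)
$$
therefore has finite fibres. Its image $\Sigma$ is constructible of dimension $n-1$. One of the bidegrees of the closure $\overline\Sigma$ is non-zero. So there is $b\in\{0,\dots,n-1\}$ such that, for every flag $F$ with $\dim F_i=i$, the set $\overline\Sigma$ meets
$$
\Xi_F=\{(\ell,H):\ell\subset F_{b+1},\ F_b\subset H\}\cong\PP^b\times\PP^{n-1-b}.
$$

The group $\GL_n$ has two orbits on $\PP^{n-1}\times\check\PP^{n-1}$: the divisor $\ell\subset H$ and its complement. As $\Xi_F$ does not lie in the divisor, it meets each orbit in codimension $n-1$. We apply to each orbit the dimension statement in Kleiman's theorem \cite[Theorem 2]{kleiman}, which holds in every characteristic. For general $F$ it shows that $\Xi_F\cap\overline\Sigma$ is finite and avoids $\overline\Sigma\setminus\Sigma$. Hence the conditions
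\begin{equation}\label{eq:flag}
\operatorname{im}X\subset F_{b+1},\qquad XF_b=0
\end{equation}
define a finite non-empty subset of $\overline Z$.

Take any lift of such an $F$, defined over $\OO_L$ after enlarging $L$, and a point of this finite set. Some entry of $X$ is a unit near the point. Testing \eqref{eq:flag} on the column and the row of that entry expresses it by $n-1$ equations. The local ring of $\mathcal A$ has dimension $n$, so its quotient by these equations has dimension at least $1$. The special fibre of the quotient has dimension $0$. Hence \eqref{eq:flag} has a solution $X\in Z$, and such an $X$ preserves $F$.
\end{proof}

\subsection{Moves}

\begin{dfn}
A Weil--Deligne representation $\Delta$ \emph{moves to} a type $\ft'$ if there are a bundle over an affinoid and points $s_j\to s_0$ with the following properties. The fibre at $s_0$ is $\cE(\Delta)$. The fibre at each $s_j$ is de Rham of type $\ft'$, and exactly one of its $n[K:\Q_p]$ weights is non-zero.
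\end{dfn}

A move gives another move if we twist it by a smooth character, induce it from a finite extension, or add a fixed direct summand.

Given a type $\ft$, choose a Frobenius-semisimple representation $\Delta_1\oplus\dots\oplus\Delta_r$ of type $\ft$ with the $\Delta_i$ indecomposable. For $\alpha\in\Gm^r$ put $\Delta_\alpha=\bigoplus\Delta_i\otimes\unr(\alpha_i)$.

\begin{prop}\label{prop:transfer}
If $\Delta_\alpha$ moves to $\ft'$ for all $\alpha$ in a dense Zariski open subset of $\Gm^r$, then $\ft\to\ft'$.
\end{prop}

\begin{proof}
For general $\alpha$ there are no maps and no extensions between different summands of $\Delta_\alpha$. Each summand has one-dimensional spaces of endomorphisms and of self-extensions. So $\dim\End(\Delta_\alpha)=\dim\Ext^1(\Delta_\alpha,\Delta_\alpha)=r$.

The Frobenius operators that complete $(\tau,\cN)$ to a Weil--Deligne representation form a torsor under the connected group $\Aut(\tau,\cN)$. Conjugating the $\Delta_\alpha$ defines a map from $\Aut(\tau,\cN)\times\Gm^r$ to this torsor. Its general fibre has dimension $r$, so it is dominant. By (F3) and (F1), every de Rham representation of type $\ft$ is therefore a limit of representations whose Weil--Deligne representation is a general $\Delta_\alpha$. It suffices to approximate one such representation $\rho$.

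Let $S$ be the polydisc of Lemma~\ref{lem:versal} for $\Delta_\alpha$, with coordinates $\Theta$ and $y=(y_1,\dots,y_r)$. The move gives points $s_j\to0$ of $S$. After passing to a subsequence, their non-zero weight $k_j$ belongs to a fixed embedding $\sigma$. Refine the $\sigma$-component of $F_\rho$ to a complete flag, and let $\Omega$ be an open neighbourhood of this flag. Take a basis $w_1,\dots,w_n$ of $W_{0,\sigma}$ adapted to the flag, and replace $w_i$ by $p^{ci}w_i$ with $c$ large. For the lattice spanned by the new basis, $\Omega$ contains every flag whose reduction lies in the big cell. We measure $\|\Theta_\sigma\|$ in this basis, and we shrink $S$ to a ball in the resulting coordinates.

By (F3), the points of $S$ that are de Rham of type $\ft'$ with the same weights as $s_j$ form a Zariski locally closed subset $S_j$. We compute its dimension at $s_j$. Put $\delta_j=\dim\End(\cE_{s_j})$. The Weil--Deligne representations of a fixed type form a smooth stack of dimension $0$, and the Hodge filtration varies in $\PP^{n-1}$. So the de Rham deformations of $\cE_{s_j}$ of constant type are unobstructed, with a tangent space of dimension $\delta_j+n-1$. By Lemma~\ref{lem:versal}(b), $S$ is formally smooth over the deformation functor of $\cE_{s_j}$, and the tangent map has a kernel of dimension $r-\delta_j$. Thus $\dim_{s_j}S_j=r+n-1$.

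Intersect the Zariski closure of $S_j$ with $y=y(s_j)$. Inside the intersection choose an irreducible closed subspace $Z_j$ of dimension $n-1$ through $s_j$. On $Z_j$ the matrix $\Theta_\sigma$ is conjugate to $\mathrm{diag}(k_j,0,\dots,0)$, and the other components of $\Theta$ vanish. So $\Theta_\sigma$ embeds $Z_j$ as in Lemma~\ref{lem:flags}. That lemma gives $s_j'\in Z_j$ such that $\|\Theta_\sigma(s'_j)\|\le\|\Theta_\sigma(s_j)\|$ and $\Theta_\sigma(s_j')$ preserves a flag in $\Omega$. In particular $s'_j\to0$.

The set $Z_j\cap S_j$ is Zariski open and dense in $Z_j$, hence $p$-adically dense. Moving $s_j'$ slightly within $Z_j$ conjugates $\Theta_\sigma(s_j')$ by an element close to $1$, so the new matrix still preserves a flag in $\Omega$. We may therefore assume that $s'_j\in S_j$. At the other embeddings we keep the filtration $F_\rho$. As $\Omega$ was arbitrary, we have found points $(s,F)$ of $\widetilde S$ arbitrarily close to $(0,F_\rho)$ with $\cE_s$ de Rham of type $\ft'$. Lemma~\ref{lem:change} finishes the proof.
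\end{proof}

We need three moves. As usual, $\Sp_r$ is the special representation of dimension $r$.

\begin{lem}\label{lem:moves}
The following hold over any finite extension $K$ of $\Q_p$.
\begin{enumerate}[(a)]
\item Given a regular tame type of dimension $r$, an unramified representation of dimension $r$ with general Frobenius eigenvalues moves to it.
\item A tame character moves to the trivial type.
\item For $r\ge2$, the representation $\Sp_r$ moves to the type of $\Sp_{r-1}\oplus1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:dominant} the bundle in question is some $\cE_{\infty,u}$. By Proposition~\ref{prop:hyper}(a) and Lemma~\ref{lem:versal}(a), the $\cE_{\nu,u}$ are fibres of its universal family at points tending to $0$.

(b) Let $\chi$ be a Lubin--Tate character of $K$, with weight $1$ at the embedding $\sigma_0$. Write $\chi=\omega\langle\chi\rangle$, where $\omega$ is the Teichm\"uller part. The characters $\langle\chi\rangle^k$ form an analytic family for $k$ in a small disc around $0$. For integral $k$ they are de Rham of type $\omega^{-k}$. Every tame character of the Weil group is a power of $\omega$ on inertia. So it suffices to twist by $\langle\chi\rangle^k$, with $k$ running through non-zero integers in a suitable class mod $q-1$ and tending to $0$ in $\Z_p$.

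(c) The bundle $\cE(\Sp_r)$ is an extension of a bundle $\cE'$ of the type of $\Sp_{r-1}$ by an unramified line bundle $\cL$. For $k$ in a small disc put $\cL_k=\cL\otimes\langle\chi\rangle^k$ and $\cH_k=\cE'^\vee\otimes\cL_k$. As $\cH_0$ has weights $0$, we have $H^2(\cH_0)=0$. By (F2), every class in $H^1(\cH_0)$ extends to the family $\cH_k$ near $k=0$.

For $\sigma\ne\sigma_0$, the operator $\Theta_\sigma$ of an extension of $\cE'$ by $\cL_k$ has only an off-diagonal block, which depends linearly on the extension class. At $k=0$ these blocks give the map $H^1(\cH_0)\to H^1(\cH_0/\cH')$, where $\cH'\subset\cH_0$ is the modification with weights $0$ at $\sigma_0$ and weights $1$ at the other embeddings. This map is surjective. Indeed, $H^2(\cH')$ is dual to $H^0(\cH'^\vee(1))$, which vanishes because all weights of $\cH'^\vee(1)$ at $\sigma_0$ equal $1$. We can therefore extend the class of $\cE(\Sp_r)$ to the family so that $\Theta_\sigma=0$ for all $\sigma\ne\sigma_0$.

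Now let $k$ be a positive integer in the disc, divisible by $q-1$. The extension is de Rham at $\sigma\ne\sigma_0$ because $\Theta_\sigma=0$. It is de Rham at $\sigma_0$ because the weights of $\cH_k$ there are positive. For large $k$ the Frobenius slope of the crystalline bundle $\cL_k$ is far from the slopes of $\cE'$, so the extension of Weil--Deligne representations splits. Let $k$ tend to $0$ in $\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\psi$ run through representatives of the $G_K$-orbits of the characters in the common wild part. The stabilizer of $\psi$ is $G_{K_\psi}$ for a finite tame extension $K_\psi/K$, and $\psi$ extends to a smooth character $\tilde\psi$ of the Weil group of $K_\psi$ \cite[\S1.3]{buhe}. By Clifford theory, every Weil--Deligne representation with this wild part has the form
$$
\bigoplus_\psi\Ind_{K_\psi}^K(\tilde\psi\otimes\Delta_\psi)
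$$
with $\Delta_\psi$ tame. The dimensions of the $\Delta_\psi$ are determined by the wild part. Let $\ft_0$ be the type obtained when all $\Delta_\psi$ are unramified with $\cN=0$. By transitivity it is enough to show $\ft\to\ft_0$ and $\ft_0\to\ft$ for every $\ft$ with this wild part.

Take the $\Delta_\psi$ to be Frobenius-semisimple. Each indecomposable summand of $\Delta_\psi$ is then of the form $\Ind_{K'}^{K_\psi}(\theta\otimes\Sp_r)$, where $K'/K_\psi$ is unramified and $\theta$ is a tame character whose conjugates are distinct on inertia. In particular, its type is regular.

Apply Lemma~\ref{lem:moves}(c) over $K'$. Twist the move by $\tilde\psi\theta$, induce it to $K$, and add the remaining summands. By Proposition~\ref{prop:transfer}, this replaces $\Sp_r$ by $\Sp_{r-1}\oplus1$ in the type. After finitely many such steps we have $\cN=0$. Lemma~\ref{lem:moves}(b), used in the same way, then makes the characters $\theta$ unramified one at a time. This proves $\ft\to\ft_0$.

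Conversely, start from $\ft_0$. By Lemma~\ref{lem:moves}(a) over $K_\psi$ and Proposition~\ref{prop:transfer}, any group of unramified characters in $\Delta_\psi$ can be replaced by a regular tame type of the same total dimension. Doing this once for each indecomposable summand that $\ft$ requires proves $\ft_0\to\ft$.
\end{proof}

\section{Changing the level of an eigenform at \texorpdfstring{$p$}{p}}\label{sec:global}

We now take $K=\Q_p$ and $n=2$. All newforms in this section are unramified outside $Np$. We call $f$ a \emph{limit} of a set of newforms if, for every $m$, some member of the set is congruent to $f$ mod $p^m$ away from $Np$. By the Chebotarev density theorem and the irreducibility of $\rho_{f,p}$, this amounts to uniform convergence of the Galois representations in suitable bases.

Let $\TT$ be the $p$-adic Hecke algebra of tame level $\Gamma_1(N)$, topologically generated by the operators away from $Np$ acting on forms of all weights. Let $\mathcal Y$ be its rigid generic fibre. Each point $y$ of $\mathcal Y$ has a semisimple Galois representation $\rho_y$, whose traces are analytic in $y$. We use three global facts.

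\begin{enumerate}[(G1)]
\item All newforms close enough to a given newform $f$ have the same prime-to-$p$ level as $f$. Indeed, for $\ell\ne p$ the restriction to $G_{\Q_\ell}$ of the representation of a newform is a smooth point of the framed deformation space, and such points on one component are isomorphic on inertia \cite[Lemmas 1.3.2 and 1.3.4]{blggt}.
\item Every irreducible component of $\mathcal Y$ has dimension at least $3$. This follows from the infinite fern of Gouv\^ea and Mazur; see \cite[Corollary 2.28]{emerton}.
\item If $\rho_y$ is irreducible, and de Rham at $p$ with weights $0$ and $k-1>0$, then it comes from a newform of weight $k$. This is a theorem of Pan, valid for all $p$: the representation occurs in completed cohomology by \cite[\S6]{pan1}, and is then classical by \cite[Theorem 1.1.2]{pan2}.
\end{enumerate}

\begin{lem}\label{lem:coleman}
A newform of level $N$ or $Np$ is a limit of newforms $f'$ of level $N$ and weight $k'\ge2$ for which $v_p(a_p(f'))>0$ and $k'-2v_p(a_p(f'))$ is as large as we wish.
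\end{lem}

\begin{proof}
The form, or a $p$-stabilization of it, is a point of the cuspidal eigencurve of tame level $N$ \cite{coleman,buzzard}. Its nebentypus at $p$ is tame, so its weight is a limit of characters $x\mapsto x^{k'}$ with $k'\to\infty$. The weight map is open and the slope is locally constant. Hence the point is a limit of points of these weights and of constant slope. For large $k'$ they are classical and old at $p$, and by (G1) they come from newforms of level $N$. This proves the lemma if the slope is positive. If the slope is $0$, apply the same argument to the other $p$-stabilization of each approximating form.
\end{proof}

\begin{lem}\label{lem:zeros}
Let $X$ be an affinoid of dimension at least $d$ at a point $x_0$, and let $\Psi:X\to\mathbb A^d$ have an isolated zero at $x_0$. If $\Psi_j\to\Psi$ uniformly, then for large $j$ the maps $\Psi_j$ have zeros that tend to $x_0$.
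\end{lem}

\begin{proof}
As $\Psi$ is quasi-finite at $x_0$, there are arbitrarily small affinoid neighbourhoods $X'$ of $x_0$ on which $\Psi$ is a finite map to a closed ball around $0$. For large $j$ the map $\Psi_j$ sends $X'$ to the same ball and has the same reduction as $\Psi$. So it is finite as well \cite[6.3.5, Theorem 1]{bgr}. Since $\dim X'\ge d$, it is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose first that $\ft$ is regular, and use the notation of Section~\ref{sec:hyper}. Let $H=v^\perp$, a line in $V^*$. Consider the units $u$ at which the map of Lemma~\ref{lem:dominant} is \'etale and for which $\phi_u$ does not preserve $H$. The second condition says that $v$ is not an eigenvector of $\phi_u$. It holds for general $u$, because $\phi_u(v)=u(x)Q_0(qx)\bmod Q_0$ and $Q_0(qx)$ is prime to $Q_0$. So these units form a dense open set, stable under scaling. The eigenvalues of the corresponding $\phi_u$ therefore include all pairs $(\alpha,\beta)\in\Gm^2$ whose ratio lies outside some finite set.

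By Lemma~\ref{lem:coleman} we may assume that $f$ has level $N$ and weight $k\ge2$, that $v_p(a_p(f))>0$, and that the ratio of its Frobenius eigenvalues avoids this finite set. Then $\rho=\rho_{f,p}|_{G_{\Q_p}}$ is crystalline and irreducible, and its Hodge line is not stable under Frobenius. An operator on a plane, together with a line that it does not preserve, is determined up to isomorphism by its characteristic polynomial. Hence there is a unit $u_0$ as above with
$$
D_{\mathrm{cris}}(\rho)\cong(V^*,\phi_{u_0}),\qquad F_\rho^0=H .
$$

Let $S$ be the polydisc of Lemma~\ref{lem:versal} for $\cE_{\infty,u_0}$. The points of $\widetilde S$ are the pairs consisting of a point $s$ and a $\Theta(s)$-stable line in $W_0=V^*$. Let $\cU$ be a small closed polydisc around $u_0$. It has dimension $2$. By Proposition~\ref{prop:hyper}(a) and Lemma~\ref{lem:versal}(a), for large $\nu$ and for $\nu=\infty$ there are analytic maps $s_\nu:\cU\to S$ and isomorphisms $\gamma_\nu(u):\cE_{\nu,u}\to\cE_{s_\nu(u)}$. Moreover $s_\nu\to s_\infty$ and $\gamma_\nu\to\gamma_\infty$ uniformly.

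For finite $\nu$ let $H_\nu(u)$ be the line $\ker\Theta(s_\nu(u))$. Let $H_\infty(u)$ be the image of $H$ under the map that $\gamma_\infty(u)$ induces on $D_\dR$. By Proposition~\ref{prop:hyper}(c), in both cases $\gamma_\nu(u)$ carries $H\otimes C$ to $H_\nu(u)\otimes C$ in the fibre at $z=1$. So $H_\nu\to H_\infty$ uniformly. After shrinking $\cU$, we pull back the family of Lemma~\ref{lem:change} along the maps $(s_\nu,H_\nu):\cU\to\widetilde S$. This gives analytic families $\rho_{\nu,u}$ of representations of $G_{\Q_p}$ with the following properties.
\begin{itemize}
\item For finite $\nu$, $\rho_{\nu,u}$ is de Rham of type $\ft$ with weights $0$ and $k-1+\nu\kappa$.
\item The representation $\rho_{\infty,u}$ is crystalline with weights $0$ and $k-1$ and Frobenius $\phi_u$, and $\rho_{\infty,u_0}=\rho$.
\item We have $\rho_{\nu,u}\to\rho_{\infty,u}$ uniformly on $\cU$.
\end{itemize}

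As $\rho$ is irreducible and not isomorphic to $\rho(1)$, we have $H^2(G_{\Q_p},\End\rho)=0$. The rigid space of two-dimensional pseudocharacters of $G_{\Q_p}$ is therefore smooth of dimension $5$ at $\rho$ \cite{chenevier}. Choose $g_1,\dots,g_5\in G_{\Q_p}$ whose traces are local coordinates there, and define
$$
\Psi_\nu:\mathcal Y\times\cU\longrightarrow\mathbb A^5,\qquad\Psi_\nu(y,u)=\bigl(\Tr\rho_y(g_i)-\Tr\rho_{\nu,u}(g_i)\bigr)_{1\le i\le5}.
$$
Near $(f,u_0)$, and for large $\nu$, the equation $\Psi_\nu(y,u)=0$ means that $\rho_y|_{G_{\Q_p}}\cong\rho_{\nu,u}$. Both sides are irreducible there.

We claim that $(f,u_0)$ is an isolated zero of $\Psi_\infty$. If $(y,u)$ is a nearby zero, then by (G3) and (G1) the point $y$ is a newform of weight $k$ and level $N$. There are only finitely many of these, so $y=f$. Then $\phi_u$ and $\phi_{u_0}$ have the same characteristic polynomial, and $u=u_0$ by the choice of $u_0$.

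By (G2), $\mathcal Y\times\cU$ has dimension at least $5$ at $(f,u_0)$. Lemma~\ref{lem:zeros} gives zeros $(y_\nu,u_\nu)$ of $\Psi_\nu$ that tend to $(f,u_0)$. By (G3), $y_\nu$ is a newform of weight $k+\nu\kappa$ and type $\ft$. By (G1), its level has prime-to-$p$ part $N$ for large $\nu$. This proves the theorem for regular $\ft$.

If $\ft$ is not regular, then $\cN=0$ and $\tau=\theta\oplus\theta$, where $\theta$ comes from a Dirichlet character mod $p$. By the case just treated, $f$ is a limit of newforms of the type of $\theta\otimes\Sp_2$. These are twists by $\theta$ of newforms of level $Np$. By Lemma~\ref{lem:coleman} they are in turn limits of twists by $\theta$ of newforms of level $N$, and such twists have type $\ft$.
\end{proof}

\section{On the hypotheses}\label{sec:remarks}

\subsection{Wild obstructions}

Some condition on the wild parts is needed in Theorem~\ref{thm:local}, already for $n=1$. Let $p$ be odd. A crystalline character of $G_{\Q_p}$ takes values in $\Z_p^\times$ on inertia, so it is not congruent mod $p^2$ to a ramified character of order $p$. This is the obstruction found in \cite[\S5.1]{ckw}.

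The assumption that the wild part is a sum of characters has a different origin. It ensures that our moves have Sen operators of rank one, as Lemma~\ref{lem:flags} requires. We do not know whether the theorem holds without it.

\subsection{Example}

Let $K=\Q_p$ and let $\ft$ be the Steinberg type, so that $b_1=b_2=2$ and $\kappa=4(p-1)$. Write $u=\alpha+\beta(x-2)$. In the basis $1,\,x-2$ one finds
$$
\phi_u=\begin{pmatrix}\alpha&2(p-1)\alpha\\ \beta&p\alpha+2(p-1)\beta\end{pmatrix},
$$
so that
$$
\det\phi_u=p\alpha^2,\qquad\Tr\phi_u=(p+1)\alpha+2(p-1)\beta .
$$
For $\beta=0$ the eigenvalues have ratio $p$, which is the usual level-raising condition. The parameter $\beta$ is available because the gluing may use the unipotent centralizer of the local monodromy at $z=0$. It allows the trace of Frobenius to take any value. This is why Theorem~\ref{thm:global} needs no condition on $a_p(f)$.

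\end{document}
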